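# Efficient Bargaining in Bilateral Trading Networks with Heterogeneous Surpluses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study decentralized bargaining in a finite network whose links generate different surpluses and whose agents leave once they trade. Markov equilibria can be inefficient however patient the agents are, and efficient equilibria were known for general networks only when all surpluses are equal. We prove that for every network, and for all surpluses outside finitely many hyperplanes, there are subgame-perfect equilibria whose total payoff converges to the maximum as the discount factor tends to one. The result covers random matching, partner choice, and unequal bargaining power. It follows from a folk theorem for an explicit polytope of payoffs, built from threats that are credible in submarkets.

## 1 Introduction

Consider finitely many agents, each of whom can trade once with a neighbor in a network. Every link generates its own surplus. When the agents are buyers and sellers, this is the assignment game of Shapley and Shubik (1972). No one organizes the market: opportunities to make offers arrive at random, and two agents who reach an agreement leave for good.

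Cooperative solutions, including those of Rochford (1984) and Rong and Tang (2026), select stable outcomes and therefore presume that an optimal matching forms. Whether bargaining can produce that matching is a prior question. An agent's outside options disappear as others leave, so she may prefer the wrong partner today to the right partner tomorrow. In some four-agent markets, every efficient outcome that bargaining can produce is blocked by a pair.

We show that patient agents can nevertheless reach the optimal matching in almost every market. The analysis rests on a number that we call an agent's *credible floor*. It is a payoff to which the others can hold her by trading without her. Their trade is credible if its surplus exceeds the sum of their own floors, so the floors solve a fixed-point equation.

We have two main results. First, for generic surpluses, the polytope of payoffs generated by such trades consists of limits of subgame-perfect equilibrium payoffs. Second, this polytope always contains efficient payoffs, so asymptotically efficient equilibria exist. The network need not be bipartite, and no public randomization device is used.

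The closest earlier work is Abreu and Manea (2012b), who construct asymptotically efficient equilibria for every network in which all links generate one unit of surplus. Abreu and Manea (2012a) show that Markov equilibria may be inefficient even in that case. With heterogeneous surpluses, Elliott and Nava (2019) find that Markov equilibria often involve mismatch and delay, and Agranov and Elliott (2021) exhibit efficient non-Markov equilibria in three small markets. To our knowledge, no general efficiency theorem was available for heterogeneous surpluses. Equal surpluses are not generic, so our theorem complements that of Abreu and Manea (2012b) and does not contain it.

Several of our tools are borrowed. Punishing a deviant proposer while rewarding the responder who refuses her is the device of Rubinstein and Wolinsky (1990) and Abreu and Manea (2012b). Exit threats that make each other credible appear in Ponsatí and Sákovics (1998). We verify equilibria by self-generation, as in Abreu, Pearce and Stacchetti (1990). The new ingredients are the floors and a ranking of links under which all the required rewards can be financed at once.

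Other foundations for efficient matching use more centralized procedures; see Corominas-Bosch (2004), Polanski (2007), and the demand game with which Abreu and Manea (2026) implement a refinement of the core.

Section 2 describes the market and the game. Section 3 defines credible floors and gives examples. Section 4 states and proves the results, and Section 5 concludes.

## 2 Preliminaries

### 2.1 Notations

Let $G$ be an undirected graph on a finite set of agents $N$. Link $ij$ generates a surplus $v_{ij}>0$. A *submarket* is a set $S\subseteq N$ together with the links inside it. For a link $e=ij$, let $S-e=S\setminus\{i,j\}$.

For a vector $x$, write $x(T)=\sum_{i\in T}x_i$; in particular, $x(ij)=x_i+x_j$. We use the same letter for a vector and its restriction to a submarket.

A matching is a set of disjoint links, and $V(S)$ is the largest total surplus of a matching in $S$. A payoff vector $x\ge0$ is *efficient* if $x(N)=V(N)$. It is *stable* if, in addition, $x(e)\ge v_e$ for every link $e$.

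### 2.2 Bargaining game

Time is discrete, all past events are observed, and the common discount factor is $\delta\in(0,1)$. When $S$ is the set of remaining agents, nature draws a *meeting* $\omega=(i,B)$ from a distribution that depends only on $S$. Agent $i$ is the proposer, and $B$ is a possibly empty set of her neighbors in $S$, whom we call available.

The proposer either passes or offers a division of $v_{ij}$ into nonnegative shares to one $j\in B$. If $j$ accepts, both receive their shares and leave. The remaining agents move to the next period. An agent who never trades receives zero. The option to pass is only a convenience, since a pass can be replaced by a rejected offer of zero.

Let $q^S_{ij}$ be the probability that $i$ proposes and $j$ is available. We assume that $q^S_{ij}>0$ for every link in $S$, and that
$$\theta_{ij}=\frac{q^S_{ij}}{q^S_{ij}+q^S_{ji}}$$
does not depend on $S$. We call $s_{ij}=\theta_{ij}v_{ij}$ agent $i$'s *Nash share* of the link.

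The random-matching model of Abreu and Manea has $|B|=1$ and $\theta_{ij}=1/2$. In the model of Elliott and Nava, all remaining neighbors are available and each agent has a fixed probability of proposing.

Let $E_\delta(S)$ be the set of subgame-perfect equilibrium payoffs of the game that starts at $S$. A vector $x$ is *attainable* in $S$ if there are $x^\delta\in E_\delta(S)$, defined for all $\delta$ near one, with $x^\delta\to x$ as $\delta\to1$. The set $E(S)$ of attainable vectors is closed.

### 2.3 Generic surpluses

Let $\Lambda_i=\{0\}\cup\{s_{ik},v_{ik}:ik\in G\}$.

**Definition 1.** The surplus vector $v$ is *generic* if the following conditions hold.

- **(G1)** Distinct matchings have distinct total surpluses.
- **(G2)** For all links $ij,ik,jl$, we have $s_{ik}\ne v_{ij}$, and $s_{ik}+s_{jl}=v_{ij}$ only if $k=j$ and $l=i$.
- **(G3)** If $ij$ and $kj$ are distinct links, $a\in\Lambda_i$, and $c\in\Lambda_k$, then $v_{ij}-a$ and $v_{kj}-c$ are not the same positive number.

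Any violation forces one of finitely many nontrivial linear equations in $v$. In (G3), for instance, $c$ does not involve $v_{ij}$, and $a=v_{ij}$ is ruled out by positivity. Hence, given $G$ and $\theta$, the nongeneric vectors lie in finitely many hyperplanes. Except in Subsection 3.3, we assume that $v$ is generic.

## 3 Credible floors

### 3.1 Definition

Let $\mu(S)$ be the optimal matching of $S$, and let $U(S)$ be the set of agents it leaves unmatched. Put $o_i=\max\{v_{iu}:u\in U(S),\ iu\in G\}$, with $\max\emptyset=0$. Call $ij\in\mu(S)$ *contested* if $o_i>s_{ij}$ or $o_j>s_{ji}$. Define the *benchmark* $b^S$ as follows.

1. If $u\in U(S)$, then $b^S_u=0$.
2. If $ij\in\mu(S)$ is uncontested, then $(b^S_i,b^S_j)=(s_{ij},s_{ji})$.
3. If $ij\in\mu(S)$ is contested, let $i$ be an end with $o_i>s_{ij}$, chosen by a fixed ordering of $N$ if both qualify. Let $u$ attain $o_i$. Then $b^S_i=v_{iu}$ and $b^S_j=\max\{v_{ju'}:u'\in U(S)\setminus\{u\},\ ju'\in G\}$.

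By optimality and (G1), every $e\in\mu(S)$ satisfies
$$b^S(e)\le v_e\quad\text{and}\quad b^{S-e}=b^S\text{ on }S-e,\tag{3.1}$$
and the inequality is strict exactly when $e$ is contested. Hence the set
$$M(S)=\{x\ge b^S:\ x(e)=v_e\text{ for all }e\in\mu(S),\ x_u=0\text{ for all }u\in U(S)\}$$
is nonempty. The next two definitions proceed by induction on $|S|$.

**Definition 2.** The vector $m^S$ of *credible floors* is the least fixed point of the map
$$F^S_i(z)=\min\Big(\{b^S_i\}\cup\{m_i^{S-e}:\ e\text{ is a link in }S,\ i\notin e,\ z(e)<v_e\}\Big).$$

This map is monotone on $[0,b^S]$. By Tarski's theorem, $m^S$ exists and lies below every $z\in[0,b^S]$ with $F^S(z)\le z$. It is found by iterating $F^S$ from zero.

The *gap* of a link $e$ in $S$ is $g_e=v_e-m^S(e)$. Links with positive gap are *active*, and $A(S)$ denotes the set of them. An agent is active if she belongs to an active link, and inactive otherwise. A link is *settled* if its gap is zero and both of its ends are inactive.

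**Definition 3.** A *trade* in $S$ consists of a link $ij\in A(S)$, shares $z_i\ge m^S_i$ and $z_j\ge m_j^S$ that sum to $v_{ij}$, and a continuation $y\in K(S-ij)$. Its payoff vector is $(z_i,z_j,y)$. If $A(S)\neq\emptyset$, then $K(S)$ is the convex hull of these vectors. Otherwise, $K(S)=\{m^S\}=\{b^S\}$.

We call $x\in K(S)$ *interior* if $x_i>m_i^S$ for every active agent $i$.

### 3.2 Illustrative examples

In both examples, one link is drawn each period and its ends are equally likely to propose.

**Example 1.** Four agents form a line, with $v_{12}=10$, $v_{23}=19$, and $v_{34}=12$. Then $\mu(N)=\{12,34\}$, $b^N=(5,5,6,6)$, and $m^N=(0,5,6,0)$. All links are active.

The efficient vector $(5,5,6,6)$ belongs to $K(N)$, although agents 2 and 3 block it. If agent 2 approaches agent 3, a refusal can be rewarded by moving to an equilibrium with payoffs near $(0,5,14,0)\in K(N)$.

No stable vector is attainable here. Once a single linked pair remains, its unique equilibrium payoffs are equal (Binmore, 1987). An efficient limit must therefore satisfy
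$$x_2+x_3\le\max\{10+6,\ 5+12\}<19.$$
In particular, no credible bargaining solution of Rong and Tang (2026) is attainable. The same inequality shows that Markov equilibria cannot be asymptotically efficient, since agents 2 and 3 would then agree whenever they met.

**Example 2.** Seller 2 faces buyers 1 and 3, with $v_{12}=10$ and $v_{23}=7$. The link $12$ is contested, and $m^N=(0,7,0)$. Here $K(N)=\{(10-z,z,0):7\le z\le10\}$ is the set of stable vectors.

### 3.3 Discussion on genericity

The inclusion $K(N)\subseteq E(N)$, proved below, can fail without genericity. Consider a triangle with uniform random matching. All floors are zero, so $K(N)$ contains every division of every link.

Suppose that all three surpluses equal one, and let $\alpha$ be the infimum of an agent's equilibrium payoff. No agent receives more than $1-2\alpha$ in any equilibrium. A proposer therefore secures $1-\delta(1-2\alpha)$, and the agent she meets secures $\delta\alpha$. Thus $\alpha\ge(1-\delta)/3+\delta\alpha$, and the only equilibrium payoff vector is $(1/3,1/3,1/3)$.

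Ties can therefore make the rewards collapse. A proof must track the small losses caused by discounting, and cannot rely on incentives in the undiscounted game alone.

## 4 Results

### 4.1 General results

**Lemma 1.** *For every submarket $S$:*

1. *$m^S\le b^S$ and $m_i^S\in\Lambda_i$. If $e\in A(S)$, then $m^S\le m^{S-e}$ on $S-e$, so $A(S-e)\subseteq A(S)$.*
2. *If $A(S)\ne\emptyset$, then $A(S)\cap\mu(S)\neq\emptyset$. If this intersection is a single link, its gap exceeds every other gap.*
3. *Every settled link belongs to $\mu(S)$, and the floors of its ends are their Nash shares.*
4. *If $i$ is inactive and $e\in A(S)$, then $m_i^{S-e}=m_i^S$. Hence the settled links of $S$ are settled in $S-e$.*
5. *If $f$ is settled, then $m^{S-f}\le m^S$ on $S-f$.*

*Proof.* Part 1 follows from the definitions by induction.

For part 2, let $e\in A(S)$. By part 1 and (3.1), $m^S(S-e)\le V(S-e)$. Therefore
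$$g_e\le v_e+V(S-e)-m^S(S)\le V(S)-m^S(S)=\sum_{f\in\mu(S)}g_f.$$
The second inequality is strict if $e\notin\mu(S)$, and all terms of the last sum are nonnegative. Both claims follow.

For part 3, an unmatched agent has floor zero. If an inactive agent belongs to $e\in\mu(S)$, then $v_e\le m^S(e)\le b^S(e)\le v_e$. So $e$ is uncontested, and her floor is her Nash share of $e$. Now apply (G2).

For part 4, part 1 gives $m_i^S\le m_i^{S-e}$. If $i\in U(S-e)$, the latter is zero. If $ij\in\mu(S-e)$, then
$$m_i^{S-e}\le v_{ij}-m_j^{S-e}\le v_{ij}-m_j^S\le m_i^S.$$

For part 5, use induction on $|S|$. Every $e\in A(S)$ is a link in $S-f$, and $f$ is settled in $S-e$. Thus $m^{S-e-f}\le m^{S-e}$. Since $b^{S-f}=b^S$ on $S-f$, we obtain $F^{S-f}(m^S)\le m^S$, and hence $m^{S-f}\le m^S$. ∎

**Lemma 2.** *For every submarket $S$:*

1. *Every $x\in K(S)$ satisfies $x\ge m^S$, with equality for inactive agents. Each agent receives her floor at some point of $K(S)$, and $K(S)$ has an interior point.*
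2. *$M(S)\subseteq K(S)$.*
3. *For every matching $\nu$ in $S$, some $x\in K(S)$ satisfies $x(e)\ge v_e$ for all $e\in\nu$.*
4. *If $f$ is settled and $x\in K(S)$, then the restriction of $x$ belongs to $K(S-f)$.*

*Proof.* We use induction on $|S|$. The first claim of part 1 follows from Lemma 1(1) and 1(4). An active agent has a trade that gives her exactly her floor and another that gives her more. Averaging the latter trades gives an interior point.

For part 2, if $A(S)=\emptyset$, then $b^S(e)=v_e$ on $\mu(S)$, so $M(S)=\{b^S\}$. Otherwise, take $e\in A(S)\cap\mu(S)$. By (3.1), every point of $M(S)$ is a trade on $e$ with continuation in $M(S-e)$.

For part 3, if $\nu$ has no active link, any point of $K(S)$ will do. Otherwise, trade on an active $e\in\nu$ and apply the induction hypothesis to $\nu\setminus\{e\}$.

For part 4, if $A(S)=\emptyset$, then $b^S$ restricts to a point of $M(S-f)$. Otherwise, take a trade on a link $e$. By Lemma 1(5), $e$ is active in $S-f$ and the shares respect the floors there. By Lemma 1(4) and induction, the continuation restricts to a point of $K(S-e-f)$. ∎

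### 4.2 Existence of efficient equilibria

**Theorem 1.** *If $v$ is generic, then $K(S)\subseteq E(S)$ for every submarket $S$.*

**Theorem 2.** *For every network and every generic $v$, all vectors in $M(N)$ are attainable. In particular, there are subgame-perfect equilibria whose total payoff tends to $V(N)$, and in which the optimal matching forms with probability tending to one, as $\delta\to1$.*

Theorem 2 follows from Theorem 1, Lemma 2(2), and (G1).

In a buyer–seller network, $M(N)$ contains the shifted Rubinstein payoffs of Elliott and Nava (2019). These give each optimally matched pair its Nash shares, except that an agent with $o_i>s_{ij}$ receives $o_i$ and her partner receives the rest. They are thus attainable whether or not they are stable.

The set $M(N)$ also contains every stable vector that gives uncontested pairs their Nash shares, because stability implies $x_i\ge o_i$. If all optimally matched pairs are contested, the entire core is attainable.

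The key to Theorem 1 is the following supply of threats. Each one holds a proposer near her floor and gives the responder enough to refuse any offer that would leave the proposer much more.

**Proposition 1.** *Suppose that $K(T)\subseteq E(T)$ for all $T\subsetneq S$. For every $\kappa>0$, every active agent $i$, and every neighbor $j$ of $i$ in $S$, there is $u\in E(S)$ with*
$$u_i<m_i^S+\kappa\quad\text{and}\quad u_j>v_{ij}-m^S_i-\kappa.$$

We first describe the strategies and derive Theorem 1 from this proposition, which is proved in Subsection 4.3.

Fix $S$ with at least one link, and suppose that Theorem 1 holds for its proper subsets. For each $T\subsetneq S$ and $y\in K(T)$, fix equilibria with payoffs $y^\delta\to y$. We drop $S$ from the notation. Let $q_\omega$ be the probability of meeting $\omega$, ignore meetings of probability zero, and let $p=\min_\omega q_\omega$. There are at least two meetings, so every $q_\omega<1$.

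**Plans.** A *plan* is a finite set of nodes. Each node assigns to each meeting either a pass, followed by a successor node, or a trade between the proposer and an available neighbor. We require that:

- from every node, some trade is reached with positive probability;
- at each node $X$, all meetings with an inactive proposer have a common successor $X^+$.

The *value* of a node is the undiscounted expected payoff vector of the trade eventually reached. It belongs to $K(S)$. We denote a node and its value by the same letter, and likewise a trade and its payoff vector. If $A=\emptyset$, we instead use a single node that always passes to itself, and give it the value $b$.

At discount factor $\delta$, a plan is played as follows, and $\hat X$ denotes the payoff vector at node $X$. After a trade with continuation $y$, the remaining agents play the equilibrium with payoffs $y^\delta$.

Settled pairs need not wait. Call a meeting *routine* if its proposer $i$ belongs to a settled link $f=ij$ and $j$ is available. At a routine meeting at $X$, with probability $\pi_{X,f}$, agent $i$ offers $j$ the share $\delta\hat X^+_j$ and $j$ accepts. The others then play the equilibrium associated with the restriction of $X^+$, which lies in $K(S-f)$ by Lemma 2(4). With the remaining probability, $i$ passes.

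**Lemma 3.** *For $\delta$ near one, the probabilities can be chosen so that $\pi_{X,f}=1$ if $\delta\hat X^+(f)<v_f$, and $\pi_{X,f}=0$ if $\delta\hat X^+(f)>v_f$. For any such choice, $\hat X\to X$ at every node as $\delta\to1$.*

*Proof.* Given $\pi$, the payoff equations define a contraction in the maximum norm, so their solution is continuous in $\pi$. Kakutani's theorem gives the required $\pi$.

At a routine meeting on $f=ij$, proposer $i$ then receives $\delta\hat X^+_i+\gamma$ and her partner receives $\delta\hat X^+_j$, where $\gamma=\max\{0,v_f-\delta\hat X^+(f)\}$. It follows that all payoffs are nonnegative and all offers made are feasible.

Let $\ell(x)$ be either the payoff of an agent outside the settled links or the total payoff of a settled link. A routine agreement at $X$ yields $\ell(X^+)$, up to an error that vanishes as $\delta\to1$. Hence the vector of errors $\varepsilon_X=|\ell(\hat X)-\ell(X)|$ satisfies
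$$\varepsilon\le Q\varepsilon+o(1),$$
where $Q$ is the plan's matrix of passing probabilities. If $A\ne\emptyset$, then $\sum_nQ^n$ converges, so $\varepsilon\to0$. If $A=\emptyset$, all links of $\mu$ are settled. Since $\delta\hat X(S)<V(S)$, one of them has $\pi_{X,f}=1$, and the same bound holds with $Q=1-p$.

It remains to determine the division within a settled link $ij$. Put $d(x)=\theta_{ji}x_i-\theta_{ij}x_j$. Because $\theta_{ji}q_{ij}=\theta_{ij}q_{ji}$, the terms $\gamma$ cancel from $d(\hat X)$. Thus $d(\hat X)$ is $\delta$ times an average of terms $d(\hat Y)$, for nodes $Y$, and terms $d(y^\delta)$, for continuations $y$ in which $i$ and $j$ remain. Each such $y$ gives them their Nash shares, so $d(y)=0$. Hence $\max_X|d(\hat X)|\to0$, as required. ∎

The next lemma applies to plans, and also to plans enlarged by finitely many other nodes. At each meeting, a node may prescribe a pass, an accepted offer followed by an equilibrium of the remaining submarket, or a mixture over which the proposer is indifferent. A *threat* is the payoff vector of a node or an element of $E_\delta(S)$.

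**Lemma 4.** *Fix $\delta$ near one. Suppose that at every node and every meeting $(i,B)$, with $t$ the proposer's prescribed payoff:*

- **(P)** *for each $j\in B$, some threat $u$ satisfies $\delta u_i\le t$ and $\delta u_j\ge v_{ij}-t$;*
- **(R)** *if $j$ is to accept a share $z$, some threat $u$ satisfies $\delta u_j\le z$.*

*Then the payoff vector of every node belongs to $E_\delta(S)$.*

*Proof.* If a prescribed offer is rejected, play moves to the threat in (R). After any other offer to $j$, rejection leads to the threat $u$ in (P), and $j$ accepts exactly when her share exceeds $\delta u_j$. Acceptance is followed by any equilibrium of the remaining submarket. A deviating pass leads to any of the threats in (P).

Responses are optimal, and a deviating proposer receives at most $\max\{\delta u_i,v_{ij}-\delta u_j\}\le t$. The one-shot deviation principle completes the proof. ∎

**Remark 1.** If $X^+$ is interior, then (P) and (R) hold for $\delta$ near one at every meeting at $X$ with an inactive proposer $i$. Use the threat $\hat X^+$, and note that $t\ge\delta\hat X^+_i$. On a settled link, the conditions follow from Lemma 3. On any other link $ij$, either $g_{ij}<0$, or $g_{ij}=0$ and $j$ is active. In both cases, $X^+(ij)>v_{ij}$.

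**Phases.** For each ordered link $(i,j)$, fix a meeting $\omega_{ij}$ in which $i$ proposes and $j$ is available. For $e=ij$, let $\omega_e$ be one of $\omega_{ij}$ and $\omega_{ji}$. Write $[\omega\to O]X$ for the node at which $\omega$ leads to the trade or node $O$, and every other meeting passes to $X$.

A *phase* has a main trade $O_0$ on a link $e$. For some agents $l\notin e$, it also has a *bonus trade* $O_l$ on a link $ll'$ and an integer $L_l\ge1$. Its nodes are a home node $X$ and
$$R_l^n=[\omega_{ll'}\to R_l^{n-1}]X\quad(1\le n<L_l),\qquad\text{where }R_l^0=O_l.$$
At $X$, meeting $\omega_e$ leads to $O_0$, meeting $\omega_{ll'}$ leads to $R_l^{L_l-1}$, and all other meetings pass to $X$. The designated meetings are distinct because their proposers are.

Thus $l$ obtains her bonus trade if her meeting is drawn $L_l$ times in a row. With $\lambda_l=q_{\omega_{ll'}}^{L_l}$,
$$X=\frac{q_{\omega_e}O_0+\sum_l\lambda_lO_l}{q_{\omega_e}+\sum_l\lambda_l}.\tag{4.1}$$
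For any $\beta\in(0,1)$, we can choose $L_l$ so that $p\beta\le\lambda_l\le\beta$. For $n\ge1$, the value $R_l^n$ is a convex combination of $X$ and $O_l$ with positive weight on $X$. Only a pass by $l$ leads to $R_l^n$.

*Proof of Theorem 1.* We use induction on $|S|$. The case without links is trivial. If $A=\emptyset$, apply Lemmas 3 and 4 and Remark 1 to the one-node plan.

Suppose that $A\ne\emptyset$. Call a plan *strict* if all its values are interior and all its trades give both parties more than their floors. Choose $\kappa$ below all these margins. The threats of Proposition 1 satisfy (P) and (R) strictly at $\delta=1$ whenever the proposer is active. By Lemmas 3 and 4 and Remark 1, all values of a strict plan are attainable.

Let $C\subseteq E(S)$ be the closure of the set of values of strict plans. Take a trade $O_0$ whose shares exceed the floors. Form a phase with main trade $O_0$ and, for every other active agent, a bonus trade whose shares also exceed the floors. This is a strict plan, and its home value tends to $O_0$ as all $L_l\to\infty$. Hence $C$ contains every trade.

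Next, fix a meeting $\omega$ with an active proposer. If $X$ and $Y$ are nodes of strict plans, the union of those plans with $[\omega\to X]Y$ is strict. So $C$ is closed under $(x,y)\mapsto q_\omega x+(1-q_\omega)y$. A closed set with this property is convex. Therefore $K(S)\subseteq C$. ∎

### 4.3 Construction of threats

While an agent waits for her reward, third parties held at their floors must be paid not to interfere. These payments reduce the reward, and smaller rewards call for larger payments elsewhere. We break this circle by ranking links by their gaps and making the payments far smaller on links of higher rank.

*Proof of Proposition 1.* For each $e\in A$, fix an interior point $y^e\in K(S-e)$. We may assume that $3\kappa$ is below every positive number of the form $g_e$, $g_e-g_{e'}$, or $y^e_i-m_i$. Give the active links distinct ranks $r(e)\in\{1,\dots,|A|\}$ in nondecreasing order of gap.

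We use a small parameter $\eta$. In Steps 1–3, $O(\cdot)$ and $o(\cdot)$ refer to $\eta\to0$ with $\kappa$ fixed. We then fix $\eta$ and let $\delta\to1$.

**Step 1: Phases.** Let $Z_e$ be the set of active agents $i\notin e$ with $y_i^e=m_i$, and let $Z=\bigcup_eZ_e$. Since $y^e$ is interior, each $i\in Z_e$ is inactive in $S-e$ and has $m_i^{S-e}=m_i$. Give each $i\in Z_e$ a bonus trade that splits the gap of its link equally, chosen as follows.

- *First kind.* If $i$ belongs to a link that is settled in $S-e$ and active in $S$, use that link. By Lemma 2(3), choose a continuation that gives every other settled link $f$ of $S-e$ at least $v_f$. Take $\lambda_i\in[p\eta^{2r(e)},\eta^{2r(e)}]$.
- *Second kind.* Otherwise, use any active link at $i$ and any continuation. Take $\lambda_i\in[p\eta^{2r(e)+1},\eta^{2r(e)+1}]$.

Consider a phase with these bonus trades and a main trade on $e$ with continuation $y^e$. By (4.1), the excess of $i\in Z_e$ over her floor at the home node is a number $\Delta_i^e$ that does not depend on the main shares. It is $O(\eta^{2r(e)})$, and it is at least a positive constant times $\lambda_i$.

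For $i\in Z$, let $e(i)$ be the link of highest rank with $i\in Z_{e(i)}$, and put $h_i=\Delta_i^{e(i)}$. For active $i\notin Z$, put $h_i=\kappa$. For small $\eta$, we have $0<h_i\le\kappa$. Define
$$\tau_i=m_i+(1-p^2/4)h_i.$$
For each ordered active link $(i,j)$, let $X^{ij}$ be the home node of the phase on $ij$ whose main trade gives $i$ the share $m_i+h_i$. Agent $j$'s share then exceeds $m_j+2\kappa$.

For small $\eta$, the home node $X$ of any of these phases, on a link $e$, satisfies $X_i>\tau_i$ for every active $i$. There are three cases.

- If $i\in e$, then $X_i-m_i\ge(1-o(1))h_i$, since all bonus trades respect the floors.
- If $i\notin e\cup Z_e$, then $X_i-m_i\ge3\kappa-o(1)$.
- If $i\in Z_e$, then either $e=e(i)$ and $\Delta_i^e=h_i$, or $r(e)<r(e(i))$ and $h_i=o(\Delta_i^e)$.

**Step 2: Punishing responders.** Call an active agent $i$ *exposed* if $m_i^{S-e}=m_i$ for some active link $e$ that does not contain her. All agents in $Z$ are exposed, as is every active agent with $m_i<b_i$. For each exposed $i$, we add a node $P^i$ with
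$$P^i_i\le m_i+(1-p+o(1))h_i.\tag{4.2}$$

If $i\in Z$, take $P^i=[\omega_{e(i)}\to O_0]X$, where $X$ is the home node of a phase on $e(i)$ and $O_0$ is its main trade. We include both versions, one for each ordering of $e(i)$.

If $i\notin Z$, take $P^i=[\omega_e\to O]X^{ij}$ for any active link $ij$. Here $e$ is a link that exposes $i$, and $O$ splits its gap equally and has a continuation that gives $i$ exactly $m_i$.

Finally, for each ordered active link $(i,j)$, add the node
$$D^{ij}=[\omega_{ji}\to O]X^{ij},$$
where $O$ is a trade on $ij$ that gives $i$ the share $m_i+(1-p/2)h_i$.

This completes the plan. Every responder $i$ receives at least $m_i+(1-p/2)h_i$. By (4.2), condition (R) holds strictly at $\delta=1$ for every exposed responder. Inactive proposers always pass to a home node, so Remark 1 applies to them.

**Step 3: Deterring proposers.** Whenever an active agent $i$ proposes, her share or her value at the successor node exceeds $\tau_i$. It therefore suffices to find, for each neighbor $j$, a node whose value $u$ satisfies
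$$u_i<\tau_i\quad\text{and}\quad u_j>v_{ij}-\tau_i.\tag{4.3}$$

*(a) The link $ij$ is active, and either $i\notin Z$ or $r(ij)>r(e(i))$.* The bonus weights in the phase of $X^{ij}$ are $o(h_i)$. Hence
$$D^{ij}_i\le m_i+(1-p^2/2+o(1))h_i,\qquad D^{ij}(ij)=v_{ij}+o(h_i).$$
So $D^{ij}$ satisfies (4.3).

*(b) The link $ij$ is not active.* Every value $u$ has $u_j\ge m_j\ge v_{ij}-m_i$, so only the first inequality needs attention. Use $P^i$ if $i\in Z$. Otherwise, use $D^{ik}$ for any active link $ik$.

In the remaining cases, $i\in Z$ and $ij$ is an active link ranked below $e=e(i)$. We use $P^i$, which satisfies the first inequality by (4.2).

*(c) Agent $j$ belongs to $e=jk$.* By (G3) and Lemma 1(1), $g_{ij}\neq g_e$. Hence $g_e>g_{ij}+3\kappa$. The version of $P^i$ built on $X^{kj}$ gives $j$
$$m_j+g_e-h_k+o(1)>m_j+g_{ij}=v_{ij}-m_i.$$

*(d) Agent $j$ does not belong to $e$.* Since $i$ is inactive in $S-e$,
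$$y_j^e\ge m_j^{S-e}\ge v_{ij}-m_i.$$
If either inequality is strict, (4.3) follows from $P^i_j=y_j^e+o(1)$.

Otherwise, $j$ is inactive in $S-e$ because $y^e$ is interior, and $ij$ is settled there. Thus $i$ is of the first kind, and $h_i$ is of exact order $\eta^{2r(e)}$. The main trade and every bonus trade of the first kind give the pair $ij$ at least $v_{ij}$. The other bonus trades have total weight $o(h_i)$. Hence $P^i(ij)\ge v_{ij}-o(h_i)$, which together with (4.2) gives (4.3).

Now fix $\eta$ small enough for all these strict inequalities. If every active agent is exposed, Lemmas 3 and 4 show that all values of the plan are attainable. Since $\tau_i<m_i+\kappa$, the proposition then follows from (4.3).

**Step 4: Agents who are not exposed.** Let $k$ be active and not exposed. Then $m_k=b_k$ and $h_k=\kappa$. By (3.1), any active link of $\mu$ not containing $k$ would expose her. So $A\cap\mu$ is a single link $e_0=kl$, and only its two ends can fail to be exposed.

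The only missing conditions are (R) for the ends that are not exposed. We supply them by adding nodes that are reached only after deviations, which leaves the payoffs of the plan unchanged. In this step, $o(1)$ refers to $\delta\to1$.

To punish $k$, it suffices to find an agreement without $k$ that satisfies (P) and (R), and after which some equilibrium gives $k$ at most $m_k+o(1)$. Indeed, let $P^k$ prescribe this agreement at one suitable meeting. At all other meetings it passes to $X^{kl}$, with routine meetings treated as at $X^{kl}$. Incentives at those meetings have already been verified, and
$$\hat P^k_k\le m_k+(1-p)(X_k^{kl}-m_k)+o(1).$$
Since $X_k^{kl}\to m_k+\kappa$ as $\eta\to0$, we may suppose that $\eta$ was chosen to make this less than $m_k+(1-p/2)\kappa$ for $\delta$ near one. The same recipe applies to $l$.

**Case I: $|\mu|\ge2$.** No link of $\mu\setminus\{e_0\}$ is active. By Lemma 1(1) and 1(2), $A(S-e_0)=\emptyset$, and $y^{e_0}=b=m$ on $S-e_0$. After an agreement on any $f\in\mu\setminus\{e_0\}$, agent $k$ can be held near $m_k^{S-f}\le b_k=m_k$. It remains to make one such agreement satisfy (P) and (R).

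Suppose first that $\delta\hat X(f)\le v_f$ for a settled link $f$ and some $X\in\{X^{kl},X^{lk}\}$. Then the routine offer on $f$ at $X$ will do, by the argument of Remark 1.

Otherwise, no routine agreement occurs in these two phases. They differ only in the main shares, so they give exactly the same payoffs to the agents outside $e_0$. Let $O$ and $O'$ be their main trades, and define
$$Y^0=X^{kl},\quad Y^{n+1}=[\omega_{e_0}\to O]Y^n,\qquad W^0=X^{lk},\quad W^{n+1}=[\omega_{e_0}\to O']W^n,$$
with no routine agreements at the new nodes. Then $\hat Y^n$ and $\hat W^n$ coincide outside $e_0$. Writing $q=q_{\omega_{e_0}}$, we have
$$\hat Y^{n+1}(S-e_0)\le\delta\big[qV(S-e_0)+(1-q)\hat Y^n(S-e_0)\big].$$
For fixed $\delta$, this total eventually falls below $V(S-e_0)$. Hence there is a least $n^*$ such that $\delta\hat Y^{n^*}(f)\le v_f$ for some $f\in\mu\setminus\{e_0\}$.

Keep the nodes with $n\le n^*$. In the agreement on $f$, give the responder $j$ the share $\delta\hat Y^{n^*}_j$. This satisfies (R), and the proposer $i$ receives at least $\delta\hat Y_i^{n^*}$.

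We now check the remaining incentives, at the new nodes and at this agreement. Summing geometric series shows that $\hat Y^n$ is within $o(1)$ of the segment from $X^{kl}$ to $O$, uniformly in $n$. The same holds for $\hat W^n$, $X^{lk}$, and $O'$. So $k$ and $l$ receive more than $\tau_k$ and $\tau_l$ as proposers, and Step 3 deters them. Their shares as responders are the same as before.

A proposer $i\notin e_0$ receives $t\ge\delta\hat Y_i^n\ge m_i-o(1)$, where $n<n^*$ at a pass and $n=n^*$ at the agreement on $f$. Let $j$ be an available neighbor.

- If $j\in e_0$, use whichever of $\hat Y^n$ and $\hat W^n$ favors $j$. For small $\eta$, it gives $j$ more than $m_j+g_{e_0}-2\kappa$. By Lemma 1(2), this exceeds $m_j+g_{ij}+\kappa=v_{ij}-m_i+\kappa$.
- If $j\notin e_0$ and $ij\notin\mu$, then Lemma 1(3), applied to $S-e_0$, gives $m(ij)>v_{ij}$. Use $\hat Y^n$.
- If $ij\in\mu$, use $\hat Y^n$ again. At a pass, $\delta\hat Y^n(ij)>v_{ij}$ by the choice of $n^*$. At the agreement, $t=v_{ij}-\delta\hat Y^n_j$.

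Thus (P) holds in every case.

**Case II: $\mu=\{e_0\}$.** All agents outside $e_0$ have floor zero, and no two of them are linked. We know that at least one end of $e_0$ is not exposed, and we relabel the ends as needed.

Suppose that $e_0$ is uncontested. Since it is active, one end, say $l$, has $m_l<b_l$. Then some link $ku$ with $u\in U$ is active, so $m_k<v_{ku}\le b_k$. Both ends are exposed, a contradiction.

So $e_0$ is contested, say with $b_k=v_{ku}>s_{kl}$. Note that $b_l=V(S-ku)$. If $ku$ were active, then $m_k<b_k$ and $m_l^{S-ku}\le b_l$, and again both ends would be exposed. Hence $m_k=b_k$, no link from $k$ to $U$ is active, and $m_l=b_l$. An active link $lu$ would give $m_k\le V(S-lu)<b_k$ by (G1), so there is none. Therefore
$$v_{ku'}\le b_k\quad\text{and}\quad v_{lu'}\le b_l\quad\text{for all links to agents }u'\in U.\tag{4.4}$$

Add a node $H$ at which $k$ and $l$ agree whenever one can propose to the other, and all other meetings pass to $H$. Agent $k$ receives $b_k$ when she responds, and
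$$z=b_k+\frac{(1-\delta)b_k}{\delta q_{kl}}$$
when she proposes. With $q=q_{kl}+q_{lk}$, the payoff equations give
$$\delta\hat H_k=b_k,\qquad v_{kl}-\delta\hat H_l=b_k+\frac{(1-\delta)v_{kl}}{1-\delta+\delta q},$$
and all other agents receive zero.

Since $b_k>s_{kl}=q_{kl}v_{kl}/q$, we have $z\ge v_{kl}-\delta\hat H_l$. Also, $\delta\hat H_l\to v_{kl}-b_k>b_l$. Together with (4.4), these facts show that the threat $\hat H$ satisfies (P) at every meeting at $H$, and (R) for $k$. Because $\hat H_k\to m_k$, the node $H$ serves as $P^k$.

To punish $l$, let $u$ offer $k$ the whole of $v_{ku}=b_k$. The threat $\hat H$ satisfies (P) and (R) for this agreement, after which $l$ receives at most $b_l=m_l$. The resulting node $P^l$ also gives (R) for $l$ at $H$, where her share tends to $m_l+g_{e_0}$.

In both cases, Lemma 4 applies to the enlarged set of nodes for all $\delta$ near one. The values in (4.3) are therefore attainable. ∎

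## 5 Conclusion

For almost all surpluses, neither the shape of the network nor the irreversibility of agreements prevents patient agents from reaching the optimal matching in equilibrium. The equilibria that achieve this rely on history, and their payoffs may have to lie outside the core. Efficiency thus has a general foundation in decentralized bargaining, while stability does not.

Two questions remain open. We have not determined whether efficient equilibria exist at every nongeneric surplus vector; the triangle of Subsection 3.3 shows that Theorem 1 does not extend to all of them. Nor do we claim that $K(N)$ exhausts the attainable payoffs. A full characterization would also have to account for punishments by delay.
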